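# The Proj of a divisorial filtration in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutkosky described the Proj of the Rees algebra of a ℚ-divisorial filtration on a two-dimensional excellent normal local ring. It is of finite type, and it is a proper contraction of the complement of a stable base locus. We prove that in every dimension and characteristic, and with real coefficients, such a description exists exactly when the Proj is Noetherian. The key result is local: the Proj is of finite type near every point whose local ring is Noetherian. We also answer a question of Cutkosky by constructing a divisorial filtration whose fiber cone has infinitely many minimal primes.

## 1. Introduction

Let $R$ be an excellent normal domain with fraction field $K$. A *divisorial valuation* is a valuation $v$ of $K$ with value group $\mathbb Z$ whose ring $\mathcal O_v$ is essentially of finite type over $R$. An *$\mathbb R$-divisorial filtration* $\mathcal I=\{I_n\}$ is given by
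$$I_n=\{f\in R: v_i(f)\ge na_i\text{ for all }i\},$$
for a nonempty finite set of divisorial valuations $v_i$ and real numbers $a_i>0$. It is *$\mathbb Q$-divisorial* if the $a_i$ can be chosen rational. Put
$$R[\mathcal I]=\bigoplus_{n\ge0}I_nt^n,\qquad \tau:Z=\operatorname{Proj}R[\mathcal I]\to\operatorname{Spec}R .$$
If $(R,\mathfrak m)$ is local, the *fiber cone* is $R[\mathcal I]/\mathfrak mR[\mathcal I]$. Its dimension is the *analytic spread* $\ell(\mathcal I)$.

A *representation* of $\mathcal I$ is a pair $(X,\Delta)$ such that $X$ is normal, projective and birational over $R$, $\Delta$ is an effective Weil $\mathbb R$-divisor, and $I_n=\Gamma(X,\mathcal O_X(-\lceil n\Delta\rceil))$ for all $n$. Its *stable base locus* is
$$B=\bigcap_{n\ge1,\ 0\ne f\in I_n}\operatorname{Supp}(\operatorname{div}_Xf-n\Delta).$$
If $n_0\Delta$ is Cartier, this is the usual stable base locus of $-n_0\Delta$. There is a natural birational morphism $\varphi:X\setminus B\to Z$ with $\varphi_*\mathcal O=\mathcal O_Z$ (Lemma 5.2).

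### Previously known results

Suppose that $R$ is local of dimension two and $\mathcal I$ is $\mathbb Q$-divisorial.

- Russo proved that $Z$ is of finite type over $R$, and that it is proper exactly when $R[\mathcal I]$ is finitely generated (see [C1, Theorem 1.3]).
- Cutkosky [C1, Theorem 1.2] proved that $\varphi$ is proper when $X$ is regular, $\Delta$ is rational and $-\Delta$ is nef. He also identified the contracted curves.

In [C2], Cutkosky showed that $Z$ need not be Noetherian in dimension three. He also gave a non-divisorial filtration whose fiber cone has infinitely many minimal primes, and asked whether a divisorial one exists. I know of no previous general structure theorem for $Z$ in dimension greater than two.

### New results

In Theorems A and B, $R$ is any excellent normal domain and $\mathcal I$ is any $\mathbb R$-divisorial filtration.

**Theorem A.** *Let $z\in Z$ and $\mathfrak p=\tau(z)$. Then $Z$ is of finite type over $R$ in a neighborhood of $z$ if either of the following holds:*

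1. *$\mathcal O_{Z,z}$ is Noetherian;*
2. *$\operatorname{ht}\mathfrak p-\operatorname{trdeg}_{\kappa(\mathfrak p)}\kappa(z)\le2$.*

*In particular, the points with Noetherian local ring form an open set.*

**Theorem B.** *The following are equivalent.*

- (a) *$Z$ is Noetherian.*
- (b) *$Z$ is of finite type over $R$.*
- (c) *$Z$ is $R$-isomorphic to an open subscheme of the blowup of some $I_n$.*
- (d) *For some representation $(X,\Delta)$, the morphism $\varphi:X\setminus B\to Z$ is proper.*

*Suppose these hold. Then the following also hold.*

1. *The representation can be chosen so that $\varphi$ is projective and $\Delta$ is $\mathbb Q$-Cartier on $X\setminus B$. Moreover, a complete curve in a fiber of $X\setminus B\to\operatorname{Spec}R$ is then contracted if and only if $\Delta$ has degree zero on it.*
2. *$R[\mathcal I]$ is finitely generated if and only if $Z$ is proper over $R$.*
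3. *If $R$ is local, then $\ell(\mathcal I)=0$ or $\ell(\mathcal I)\ge\operatorname{ht}I_1$.*
4. *If $R$ is local and the closed fiber of $Z$ has an isolated point, for instance if $\ell(\mathcal I)=1$, then $Z=\operatorname{Spec}R$ and $R[\mathcal I]$ is finitely generated.*

So the failure of Noetherianity found in [C2] is the only obstruction to the description in [C1]. In dimension two there is no obstruction, even with real coefficients. The next theorem contains [C1, Theorem 1.2] as its rational case.

**Theorem C.** *Let $R$ be local of dimension two and $\mathcal I$ be $\mathbb R$-divisorial. There is a representation with $X$ regular and $-\Delta$ nef. Fix any such representation, and call an exceptional curve $E$ null if $\Delta\cdot E=0$.*

1. *$Z$ is of finite type over $R$ and $\varphi$ is proper. The contracted curves are exactly the null curves not contained in $B$, and these are disjoint from $B$.*
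2. *$B$ is the union of the prime divisors with irrational coefficient in $\Delta$ and of some connected components of the union of the null curves.*
3. *Let $\Sigma$ be the set of exceptional curves $E$ that have rational coefficient in $\Delta$ and satisfy $\Delta\cdot E<0$. If $\Sigma\ne\emptyset$, the closed fiber of $Z$ has pure dimension one, and its components correspond bijectively to $\Sigma$. If $\Sigma=\emptyset$, then the closed fiber is empty or $Z=\operatorname{Spec}R$.*

The following theorem answers the question in [C2, §1].

**Theorem D.** *Let $R=\mathbb C[x,y,z,w]_{(x,y,z,w)}$. There is a radical ideal $I$, defining eight planes and a line, such that the fiber cone of the divisorial filtration $\{I^{(n)}\}$ has infinitely many minimal primes. For this filtration even the topological space of $Z$ is not Noetherian.*

I do not know whether such an example exists in dimension three.

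Theorem A follows from a result on rings of functions (Theorem 4.1). That result also shows that a ring in Zariski's form of Hilbert's fourteenth problem is finitely generated as soon as it is Noetherian (Corollary 4.2). General Noetherian normal subalgebras of finitely generated algebras need further hypotheses, such as the dimension formula; see [On] and [DGO]. The main point here is to prove the required dimension inequality, which we do by deformation theory.

**Credit for methods.** Reading the charts of $Z$ as rings of functions on open subsets of $X$ is Russo's idea, as sketched in [C1]. The reduction to ideal transforms goes back to Nagata [Na]. Lemma 3.1 is a version of the theorem of Zariski used by Russo. Step 2 in §2 is the Cohen factorization of [AFH]. Theorem D uses the classical infinitude of $(-1)$-curves on the plane blown up at nine points.

## 2. The local theorem

**Proposition 2.1.** *Let $(A,\mathfrak q,k)$ be an excellent normal local domain. Let $g,h\in\mathfrak q$ be nonzero, and let $T$ be a ring with $A\subset T\subset A_g\cap A_h$. Let $(S,\mathfrak n,\kappa)$ be the localization of $T$ at a prime over $\mathfrak q$. Assume that $S$ is Noetherian and that $g,h$ is an $S$-regular sequence. Then:*

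1. *$\Omega_{\kappa/k}$ is finite-dimensional over $\kappa$.*
2. *If $\Omega_{\kappa/k}=0$, then $\dim S\ge\dim A$.*
3. *If $\Omega_{\kappa/k}=0$ and $\mathfrak qS=\mathfrak n$, then $S=A$.*

*Proof.* Put $d=\dim A$ and $C=\widehat S$. By excellence, $\widehat A$ is a normal domain. By flatness, $g,h$ is $C$-regular. We do not assume that $C$ is reduced.

**Step 1: splitting square-zero extensions.** We prove the following statement.

> (∗) Let $\pi:\widetilde C\to C$ be a surjection of rings whose kernel $M$ has square zero. Suppose that $M$ is a finite $C$-module on which $g,h$ is a regular sequence. Let $\alpha:\widehat A\to\widetilde C$ be a ring homomorphism lifting $\widehat A\to C$. Then $\pi$ has a unique ring section $\sigma$ whose composite with $\widehat A\to C$ is $\alpha$.

The ring $\widetilde C$ is local. It is Noetherian and complete because the $\widetilde C$-modules $M$ and $C$ are. Through $\alpha$, the sequence $g,h$ is regular on $\widetilde C$, since it is regular on $M$ and on $C$. Hence $\widetilde C=\widetilde C_g\cap\widetilde C_h$ inside $\widetilde C_{gh}$.

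The map $A_{gh}\to\widetilde C_{gh}$ therefore carries $T$ into $\widetilde C$. The resulting map lifts $T\to C$, because $C\subset C_{gh}$. An element of $\widetilde C$ is a unit exactly when its image in $C$ is a unit. So the map extends to a local homomorphism $S\to\widetilde C$, and then by completion to $\sigma:C\to\widetilde C$.

All the homomorphisms of local rings here are local, hence continuous. The two required identities hold on the dense subrings $S$ and $A$, so they hold on $C$ and $\widehat A$. Since $g$ is a nonzerodivisor on $\widetilde C$, the values of $\sigma$ on $A$ determine it on $T$, hence on $S$ and on $C$. This proves (∗).

**Step 2: presentations.** By Cohen's structure theorem, choose surjections
$$Q=\Lambda[[x_1,\dots,x_s]]\to\widehat A,\qquad \Lambda'[[y_1,\dots,y_r]]\to C.$$
Here $\Lambda=k$ and $\Lambda'=\kappa$ if $\operatorname{char}k=0$. If $\operatorname{char}k=p$, they are complete discrete valuation rings with uniformizer $p$ and residue fields $k$ and $\kappa$.

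The rings $\Lambda$ and $\Lambda'$, and power series rings over them, are formally smooth over $\mathbb Z$ for their maximal-adic topologies [Ma, §§28–29]. They therefore have the following property.

> (L) A local homomorphism from such a ring to a quotient of a complete Noetherian local ring $D$ lifts to $D$.

Lift $\Lambda\to C$ to $\Lambda\to\Lambda'[[y]]$, and put $Q'=\Lambda'[[y,x]]$. Define $Q\to Q'$ by $x_i\mapsto x_i$. Define $Q'\to C$ by sending $x_i$ to its image under $Q\to\widehat A\to C$. We obtain a commutative square with surjective vertical maps:
$$\begin{array}{ccc}Q&\longrightarrow&Q'\\ \downarrow&&\downarrow\\ \widehat A=Q/J&\longrightarrow&C=Q'/P.\end{array}$$
The rings $Q,Q'$ are regular, $Q'/\mathfrak m_QQ'=\kappa[[y]]$, and $\dim Q'=\dim Q+r$. So $Q'$ is flat over $Q$ [Ma, Theorem 23.1].

**Step 3: proof of (1).** For a finite $C$-module $M$, consider the $C$-linear restriction map
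$$\rho_M:\operatorname{Der}_{\mathbb Z}(Q',M)\to\operatorname{Der}_{\mathbb Z}(Q,M).$$
Both sides are exact functors of $M$. Left exactness is clear. For a surjection $M'\to M$, apply (L) to the surjection of trivial square-zero extensions $C\ltimes M'\to C\ltimes M$.

Applying (∗) to $C\ltimes C$ shows that
$$\operatorname{Der}_{\mathbb Z}(C,C)\to\operatorname{Der}_{\mathbb Z}(\widehat A,C)\quad\text{is bijective.}\tag{2.1}$$
By injectivity in (2.1), an element of $\ker\rho_C$ that vanishes on $P$ is zero. So $\ker\rho_C$ embeds in $\operatorname{Hom}_{Q'}(P,C)$.

By surjectivity in (2.1), the image of $\rho_C$ contains every derivation that vanishes on $J$. So $\operatorname{coker}\rho_C$ is a subquotient of $\operatorname{Hom}_Q(J,C)$.

Thus $\ker\rho_C$ and $\operatorname{coker}\rho_C$ are finite $C$-modules. A surjection $C^N\to M$ induces a surjection $(\operatorname{coker}\rho_C)^N\to\operatorname{coker}\rho_M$. Hence $\operatorname{coker}\rho_M$ is finite for every finite $M$.

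The snake lemma for $0\to\mathfrak m_C\to C\to\kappa\to0$ gives an exact sequence
$$\ker\rho_C\to\ker\rho_\kappa\to\operatorname{coker}\rho_{\mathfrak m_C}.$$
So $\ker\rho_\kappa$ is finite-dimensional. It contains $\operatorname{Der}_k(\kappa,\kappa)$, the dual of $\Omega_{\kappa/k}$. This proves (1).

**Step 4: proof of (2).** Put $A'=Q'/JQ'$ and $\bar P=PA'$. Then $A'$ is an $\widehat A$-algebra and $C=A'/\bar P$. The ideal $J$ is prime. By flatness, every minimal prime of $JQ'$ lies over $J$ and has height $\operatorname{ht}J$. So $A'$ is catenary and equidimensional, of dimension $d+r$.

Choose a prime $\mathfrak r$ of $A'$ minimal over $\bar P$. Put $L=\kappa(\mathfrak r)$ and $\mu=\dim_L(\bar P\otimes_{A'}L)$. Krull's height theorem gives
$$\mu\ge\operatorname{ht}\mathfrak r=d+r-\dim A'/\mathfrak r\ge d+r-\dim S.\tag{2.2}$$
It remains to show that $\mu\le r$.

Let $M=(0:_C\mathfrak r)$. This is a finite module over the domain $A'/\mathfrak r$. Its rank $b$ is positive, because $M_{\mathfrak r}$ is the socle of the Artinian ring $C_{\mathfrak r}$. Since $g$ is $C$-regular, we have $M\cap gC=gM$. So $M/gM\subset C/gC$, and $g,h$ is $M$-regular.

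Consider the $A'/\mathfrak r$-linear maps
$$M^r\longleftarrow\operatorname{Der}_{\widehat A}(A',M)\longrightarrow\operatorname{Hom}_{A'}(\bar P,M),$$
given by $\delta\mapsto(\delta y_1,\dots,\delta y_r)$ and $\delta\mapsto\delta|_{\bar P}$.

*The left map is injective.* Suppose that $\delta y_i=0$ for all $i$, and let $N\subset M$ be the submodule generated by $\delta(A')$. The maximal ideal $\mathfrak m'$ of $A'$ is generated by $\mathfrak q$ and the $y_i$, so $\delta(\mathfrak m')\subset\mathfrak m'N$. Hence $\delta$ induces a $k$-derivation $\kappa\to N/\mathfrak m'N$. This derivation is zero because $\Omega_{\kappa/k}=0$. Thus $N=\mathfrak m'N$, and $N=0$ by Nakayama's lemma.

*The right map is surjective.* Given $\psi:\bar P\to M$, form the ring
$$\widetilde C=(A'\ltimes M)\big/\{(u,-\psi(u)):u\in\bar P\}.$$
The natural map $\pi:\widetilde C\to C$ has square-zero kernel $M$. The natural map $\iota:A'\to\widetilde C$ restricts to $\psi$ on $\bar P$. Apply (∗) to the composite $\widehat A\to A'\to\widetilde C$, obtaining a section $\sigma$. The ring homomorphisms $\iota$ and $\sigma\pi\iota$ agree on $\widehat A$ and are congruent modulo $M$. Their difference is an $\widehat A$-derivation $A'\to M$ whose restriction to $\bar P$ is $\psi$.

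The module $\operatorname{Hom}_{A'}(\bar P,M)$ has rank $\mu b$, and $M^r$ has rank $rb$. So $\mu\le r$, and (2.2) proves (2).

**Step 5: proof of (3).** Since $\mathfrak qS=\mathfrak n$, we have $\dim S\le d$. So $\dim S=d$ by (2).

Put $H=H^d_{\mathfrak q}(A)$ and $W=\widehat A\otimes_AS$. By flatness, $W$ is a subring of $\operatorname{Frac}\widehat A$. Right exactness of top local cohomology and Grothendieck's nonvanishing theorem give
$$H\otimes_{\widehat A}W=H\otimes_AS=H^d_{\mathfrak n}(S)\ne0.$$
Taking Matlis duals over $\widehat A$ gives $\operatorname{Hom}_{\widehat A}(W,H^\vee)\ne0$. Here $H^\vee$ is the canonical module of the complete domain $\widehat A$, so it is finite and torsion-free.

Since $W$ is torsion-free of rank one, a nonzero map $W\to H^\vee$ is injective. Thus $W$ is finite over $\widehat A$, and $W=\widehat A$ by normality. Faithful flatness gives $S=A$. ∎

## 3. A lemma on surfaces

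In this section $R$ is local of dimension two, and $\pi:X\to\operatorname{Spec}R$ is projective and birational with $X$ regular. Such an $X$ exists above any projective birational model [Li2].

The closed fiber is connected. Principal divisors have degree zero on exceptional curves, and the intersection matrix of these curves is negative definite [Li1, §14]. It follows that an exceptional $\mathbb R$-divisor with nonpositive degree on each of its components is effective. In particular, for every set $\Theta$ of exceptional curves there is an effective $\mathbb Q$-divisor $F_\Theta$, supported on $\Theta$, with $F_\Theta\cdot E=-1$ for all $E\in\Theta$.

We also use that a line bundle on a projective $R$-scheme is ample if it is ample on the closed fiber (EGA III, 4.7.1).

**Lemma 3.1.**

1. *Let $G$ be an effective $\mathbb R$-divisor on $X$ with $G\cdot E\ge0$ for all exceptional curves $E$. Put $V=X\setminus\operatorname{Supp}G$. Then $\Gamma(V,\mathcal O)$ is a finitely generated $R$-algebra, and $V\to\operatorname{Spec}\Gamma(V,\mathcal O)$ is proper.*
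2. *The complement in $\operatorname{Spec}R$ of a nonzero effective Weil divisor $D$ is affine.*

*Proof.* (1) We may assume $G\neq0$. Let $\Theta$ be the set of exceptional components of $G$. For small $\varepsilon>0$, the divisor $G-\varepsilon F_\Theta$ is effective, has the same support as $G$, and has positive degree on every $E\in\Theta$. Perturbing its coefficients and clearing denominators gives an integral divisor $H$ with these three properties. Then $\mathcal O_H(H)$ is ample.

For $n\gg0$, the sheaf $\mathcal O_H(nH)$ is globally generated and has no $H^1$. So the maps
$$H^1(X,\mathcal O((n-1)H))\to H^1(X,\mathcal O(nH))$$
are surjective for $n\gg0$. Since these are Noetherian $R$-modules, the maps are eventually bijective. Then $H^0(X,\mathcal O(nH))\to H^0(\mathcal O_H(nH))$ is onto, and so $\mathcal O(nH)$ is globally generated.

Choose generating sections, the first of which has divisor $nH$. They define a proper morphism $X\to\mathbb P^N_R$ under which $V$ is the preimage of $\mathbb A^N_R$. So $V$ is proper over $\mathbb A^N_R$, which gives both assertions.

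(2) Choose $X$ with at least one exceptional curve. Let $D'$ be the strict transform of $D$. Choose $G=D'+\sum b_EE$ with $G\cdot E=0$ for every exceptional curve $E$. Then all $b_E\ge0$.

If $b_E=0$, then $G\cdot E=0$ forces $E$ to be disjoint from $\operatorname{Supp}G$. Since $D'$ meets the connected closed fiber, all $b_E$ are positive. So $V=X\setminus\operatorname{Supp}G$ is isomorphic to $\operatorname{Spec}R\setminus\operatorname{Supp}D$, and is therefore quasi-affine. The map $V\to\operatorname{Spec}\Gamma(V,\mathcal O)$ is thus an open immersion. It is proper by (1), so it is an isomorphism. ∎

## 4. Rings of functions on open subsets

We use two standard facts.

First, suppose that a Krull domain $T$ is the intersection of a family of discrete valuation rings of its fraction field, of finite character. Then $T=\bigcap_{\operatorname{ht}P=1}T_P$, and each such $T_P$ belongs to the family [Ma, Theorem 12.3].

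Second, let $A\subset A_1$ be a finitely generated birational extension of excellent domains, and let $\mathfrak q_1$ lie over $\mathfrak q$. The dimension formula [Ma, Theorem 15.6] says that
$$\operatorname{ht}\mathfrak q_1=\operatorname{ht}\mathfrak q-\operatorname{trdeg}_{\kappa(\mathfrak q)}\kappa(\mathfrak q_1).\tag{4.1}$$

**Theorem 4.1.** *Let $A$ be an excellent normal domain, $U\subset\operatorname{Spec}A$ a nonempty open set, and $T=\Gamma(U,\mathcal O)$. Let $z\in\operatorname{Spec}T$ and $\mathfrak q=z\cap A$. Assume that either*

1. *$T_z$ is Noetherian, or*
2. *$\operatorname{ht}\mathfrak q-\operatorname{trdeg}_{\kappa(\mathfrak q)}\kappa(z)\le2$.*

*Then $T[1/u]$ is a finitely generated $A$-algebra for some $u\in T\setminus z$. In particular, if $T$ is Noetherian, it is finitely generated over $A$.*

*Proof.* Write $U=\operatorname{Spec}A\setminus V(\mathfrak a)$. We may *enlarge* $A$ by adjoining finitely many elements of $T$ and normalizing. The new ring is finitely generated by excellence, and it lies in $T$. Since $T\subset A_g$ for all $0\ne g\in\mathfrak a$, the preimage of $U$ is isomorphic to $U$. So $T$ does not change.

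By (4.1), $\operatorname{trdeg}_{\kappa(\mathfrak q)}\kappa(z)$ is finite, and the number in (2) does not change under enlargement.

The ring $T$ is the intersection of the $A_{\mathfrak p}$ over the height-one primes $\mathfrak p\in U$. So it is a Krull domain, and
$$\text{no height-one prime of }T\text{ contains }\mathfrak a.\tag{4.2}$$
Let $\mathfrak p_1,\dots,\mathfrak p_e$ be the height-one primes of $A$ that contain $\mathfrak a$. It suffices to show that, after enlarging $A$, none of these primes lies in $\mathfrak q$. Indeed, any $u\in\bigcap\mathfrak p_i\setminus\mathfrak q$ then satisfies $T[1/u]=A[1/u]$. In particular, we are done if $\mathfrak q\in U$. So assume $\mathfrak a\subset\mathfrak q$.

*Case (1).* Put $S=T_z$, a Noetherian normal domain. Choose $0\ne g\in\mathfrak a$. The associated primes of $S/gS$ have height one. By (4.2) and prime avoidance, some $h\in\mathfrak a$ lies in none of them. Then $g,h$ is $S$-regular and $T\subset A_g\cap A_h$. Both facts persist when $A$ is enlarged.

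Apply Proposition 2.1(1) to $A_{\mathfrak q}\subset T\otimes_AA_{\mathfrak q}$. It shows that $\Omega_{\kappa(z)/\kappa(\mathfrak q)}$ is spanned by the differentials of the residues of finitely many elements of $T$. Enlarge $A$ to contain these elements, and also finitely many elements of $z$ that generate $zS$.

Now $\Omega_{\kappa(z)/\kappa(\mathfrak q)}=0$ and $\mathfrak qS=zS$. Proposition 2.1(3) gives $T_z=A_{\mathfrak q}$. By (4.2), no $\mathfrak p_i$ lies in $\mathfrak q$.

*Case (2).* Enlarge $A$ so that $\kappa(z)$ is algebraic over $\kappa(\mathfrak q)$. Then $\dim A_{\mathfrak q}\le2$.

Suppose that some $\mathfrak p_i$ lies in $\mathfrak q$, and put $V=\operatorname{Spec}A_{\mathfrak q}\setminus\bigcup_i V(\mathfrak p_i)$. This scheme is affine: this is clear in dimension one, and is Lemma 3.1(2) in dimension two. By normality, $\Gamma(V,\mathcal O)=T\otimes_AA_{\mathfrak q}$. Since $V$ omits the closed point, no prime of $T$ lies over $\mathfrak q$. This contradicts the existence of $z$.

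The last assertion follows because finite generation is local on $\operatorname{Spec}T$. ∎

**Corollary 4.2.** *Let $D$ be a normal finitely generated domain over a field $k$, and let $L$ be a field with $k\subset L\subset\operatorname{Frac}D$. If $L\cap D$ is Noetherian, then it is finitely generated over $k$. This applies to $D^G$ for every group $G$ of $k$-automorphisms of $D$.*

*Proof.* By Nagata's theorem [Na], $L\cap D$ is the ring of functions on an open subset of a normal affine $k$-variety. Apply Theorem 4.1. For invariants, take $L=(\operatorname{Frac}D)^G$. ∎

## 5. Proofs of Theorems A and B

For $s=ft^n$ with $n\ge1$ and $0\ne f\in I_n$, write
$$Z_s=D_+(s)=\operatorname{Spec}T(s),\qquad T(s)=\bigcup_{m\ge1}I_{mn}/f^m\subset K.$$
The union is increasing.

**Lemma 5.1.** *There are a normal finitely generated $R$-subalgebra $A\subset T(s)$ and an open set $U\subset\operatorname{Spec}A$ with $T(s)=\Gamma(U,\mathcal O)$.*

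*Proof.* We first show that
$$T(s)=R_f\cap\bigcap_{i:\ v_i(f)=na_i}\mathcal O_{v_i}.\tag{5.1}$$
The inclusion $\subset$ is clear. Let $u$ lie in the right side. For $m\gg0$ we have $uf^m\in R$ and
$$v_i(uf^m)-mna_i=v_i(u)+m(v_i(f)-na_i)\ge0\quad\text{for all }i.$$
This proves (5.1).

So $T=T(s)$ is a Krull domain. Let $P_1,\dots,P_e$ be its height-one primes containing $f$. Each $T_{P_j}$ is one of the $\mathcal O_{v_i}$, so it is essentially of finite type over $R$.

For each $j$, choose finitely many elements generating an $R$-algebra of which $T_{P_j}$ is a localization. Write them as fractions of elements of $T$, with denominators outside $P_j$. Adjoin all these numerators and denominators to $R$, and normalize. The resulting ring $A\subset T$ satisfies $A_{P_j\cap A}=T_{P_j}$ and $A_f=R_f$.

Let $U$ be the complement of the components of $V(f)\subset\operatorname{Spec}A$ other than the $V(P_j\cap A)$. Then $\Gamma(U,\mathcal O)=R_f\cap\bigcap_jT_{P_j}=T$. ∎

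**Proof of Theorem A.** Choose $s$ with $z\in Z_s$, and apply Lemma 5.1 and Theorem 4.1. By (4.1), the number in condition (2) is the same over $R$ as over $A$. ∎

Given a representation $(X,\Delta)$, put
$$G_s=\operatorname{div}_Xf-n\Delta,\qquad X_s=X\setminus\operatorname{Supp}G_s.$$
Each $G_s$ is effective, and the $X_s$ cover $X\setminus B$.

**Lemma 5.2.** *We have $\Gamma(X_s,\mathcal O)=T(s)$. The maps $X_s\to Z_s$ glue to a morphism $\varphi:X\setminus B\to Z$ with $\varphi^{-1}(Z_s)=X_s$.*

*Proof.* An element $u\in K^*$ is regular on $X_s$ if and only if $\operatorname{div}u+mG_s\ge0$ for some $m$. This says that $uf^m\in I_{mn}$. The maps glue because $X_s\cap X_{s'}=X_{ss'}$.

Let $s'=f't^{n'}$. On $X_{s'}$, the function $f^{n'}/f'^{\,n}$ has divisor $n'G_s$. It is therefore invertible exactly on $X_s\cap X_{s'}$. This gives $\varphi^{-1}(Z_s)=X_s$. ∎

We will use the following representation. Let $X$ be a normal projective birational model on which every $v_i$ is the valuation of a prime divisor $E_i$. Such models exist above any given projective birational model. Put
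$$\Delta=\sum_E\gamma_EE,\qquad\gamma_E=\inf_m\frac{v_E(I_m)}m=\lim_m\frac{v_E(I_m)}m.\tag{5.2}$$
The limit exists by subadditivity. The sum is finite because $0\le\gamma_E\le v_E(I_1)$. Every nonzero $f\in I_m$ satisfies $\operatorname{div}f\ge m\Delta$, and the converse holds because $\gamma_{E_i}\ge a_i$. So $(X,\Delta)$ is a representation.

**Proof of Theorem B.** Theorem A and quasi-compactness give (a)⇒(b). The implications (c)⇒(b)⇒(a) are clear.

*(b)⇒(c).* Cover $Z$ by finitely many $Z_{s_j}$, with $s_j=f_jt^n$ of a common degree. Each $T(s_j)$ is finitely generated over $R$. After replacing the $s_j$ by a common power, we have $T(s_j)=R[I_n/f_j]$ for all $j$. These rings are charts of the blowup $Y=\operatorname{Proj}R[I_nt^n]$. So the natural morphism $Z\to Y$ is an isomorphism onto the union of these charts.

*(b)⇒(d), and assertion (1).* Keep $Z\subset Y$ as just constructed. Choose $(X,\Delta)$ as in (5.2), with a morphism $\beta:X\to Y$. We claim that $X_s=\beta^{-1}(Z_s)$ for every $s=ft^e$.

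The maps $\varphi$ and $\beta$ agree on $X\setminus B$, since they agree generically and $Y$ is separated. This gives $X_s\subset\beta^{-1}(Z_s)$.

Conversely, suppose $\beta(x)\in Z_s$, and let $E$ be a prime divisor through $x$. Then $T(s)\subset\mathcal O_{X,E}$. So $v_E(u^e/f^m)\ge0$ for all $m$ and all $u\in I_m$. Hence $\gamma_E=v_E(f)/e$, and $E$ is not a component of $G_s$. Thus $x\in X_s$, which proves the claim.

So $X\setminus B=\beta^{-1}(Z)$, and $\varphi$ is projective. On $X_{s_j}$ we have $n\Delta=\operatorname{div}f_j$. Hence $\mathcal O(-n\Delta)=\beta^*\mathcal O_Y(1)$ on $X\setminus B$. Assertion (1) follows because $\mathcal O_Y(1)$ is ample.

*(d)⇒(b).* The map $\varphi$ is closed and dominant, hence surjective. So $Z$ is quasi-compact. It remains to show that each $T=T(s)$ is finitely generated.

Cover $X$ by finitely many affine open sets $\operatorname{Spec}D_j$. Let $\mathfrak b_j\subset D_j$ define $X\setminus X_s$. We claim that $\mathfrak b_j$ generates the unit ideal of the compositum $D_j[T]\subset K$. Otherwise some valuation ring of $K$ contains $D_j[T]$ and has $\mathfrak b_j$ in its maximal ideal. Its unique center on $X$ lies outside $X_s$. This contradicts the valuative criterion for the proper map $X_s\to\operatorname{Spec}T$.

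These finitely many relations involve only finitely many elements of $T$. So there is a finitely generated $R$-subalgebra $A\subset T$ with $\mathfrak b_jD_j[A]=D_j[A]$ for all $j$.

The closure of the graph of $X_s\to\operatorname{Spec}A$ in $X\times_R\operatorname{Spec}A$ is covered by the schemes $\operatorname{Spec}D_j[A]$. It therefore lies over $X_s$, and so equals the graph. Thus $X_s$ is projective over $A$, and $T=\Gamma(X_s,\mathcal O)$ is finite over $A$.

*Assertion (2).* Finite generation implies properness. Conversely, suppose $Z$ is proper, and use the cover by the $Z_{s_j}$ above. Every valuation ring $V$ of $K$ containing $R$ contains some $T(s_j)$. For $u\in I_m$ this gives $u^n\in f_j^mV\subset I_n^mV$. So $u^n$ is integral over the ideal $I_n^m$.

Hence $R[\mathcal I]$ is integral over $R[I_nt^n]$. It lies in the finite extension $K(t)$ of $K(t^n)$, so it is finite over $R[I_nt^n]$ by excellence.

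*Assertion (3).* Suppose $\ell(\mathcal I)>0$, so that the closed fiber is nonempty. Let $\eta\in Z_s$ be a generic point of that fiber, with $s=ft^n$, and put $S=\mathcal O_{Z,\eta}$. Since $I_nS=fS\ne S$, there is a height-one prime $\xi$ of $S$ containing $I_n$.

The domain $S$ is catenary, and $\mathfrak mS$ is primary to its maximal ideal. Therefore
$$\dim S-1=\dim S/\xi\le\dim R/(\xi\cap R)\le\dim R-\operatorname{ht}I_1.$$
By (4.1), $\operatorname{trdeg}_{R/\mathfrak m}\kappa(\eta)\ge\operatorname{ht}I_1-1$. So the closed fiber has at least this dimension. Adding the irrelevant ideal to a chain of relevant homogeneous primes gives
$$\ell(\mathcal I)\ge1+\dim\tau^{-1}(\mathfrak m)\ge\operatorname{ht}I_1.$$

*Assertion (4).* By Zariski's main theorem, $\tau$ is a local isomorphism at an isolated point of the closed fiber. Since $R$ is local, an open subset of $Z$ maps isomorphically onto $\operatorname{Spec}R$. This subset is also closed, because $\tau$ is separated. So $Z=\operatorname{Spec}R$, and (2) applies. If $\ell(\mathcal I)=1$, the closed fiber is nonempty of dimension zero, so it has an isolated point. ∎

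**Remark 5.3.** Theorem A fails for discrete valuations that are not divisorial. On $R=\mathbb C[x,y]_{(x,y)}$, let $v(f)=\operatorname{ord}_xf(x,e^x-1)$ and $I_n=\{f\in R: v(f)\ge n\}$. Formula (5.1) still holds and gives $T(xt)=R_x\cap\mathcal O_v$. Since $x$ is a nonunit of this Krull domain, $\mathcal O_v$ is one of its localizations. So $\mathcal O_v$ is a Noetherian local ring of $Z$. It has dimension one and residue field $\mathbb C$, so by (4.1) it is not essentially of finite type over $R$.

## 6. Proof of Theorem C

Take $X$ regular and $\Delta$ as in (5.2). Put $\Delta_m=\sum_Ev_E(I_m)E$, so that $\Delta=\lim\Delta_m/m$. For an exceptional curve $E$, choose $f\in I_m$ with $v_E(f)=v_E(I_m)$. Then $\operatorname{div}f-\Delta_m$ is effective and does not contain $E$, so $-\Delta_m\cdot E\ge0$. Thus $-\Delta$ is nef.

Now fix any representation with $X$ regular and $-\Delta$ nef.

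(1) For $s=ft^n$ and every exceptional curve $E$, we have $G_s\cdot E=-n\Delta\cdot E\ge0$. By Lemmas 3.1 and 5.2, $T(s)$ is finitely generated and $X_s\to Z_s$ is proper. So $\varphi$ is proper and surjective, and $Z$ is of finite type.

Let $E\not\subset B$ be a null curve. Choose $s$ with $E\not\subset\operatorname{Supp}G_s$. Since $G_s\cdot E=0$, we get $E\subset X_s$. So $E$ is disjoint from $B$. It is contracted because $Z_s$ is affine.

Conversely, let $E\not\subset B$ be an exceptional curve such that $E\setminus B$ is contracted. Properness of $\varphi$ makes $E\setminus B$ complete, so it equals $E$. Then $E$ lies in a fiber of $\varphi$, hence in some $X_s$. So $G_s\cdot E=0$, and $E$ is null.

(2) Let $\Theta$ be the set of null curves, and $\Xi$ the set of prime divisors with irrational coefficient in $\Delta$. Each member of $\Xi$ is a component of every $G_s$, so it lies in $B$.

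For small $\varepsilon>0$, the divisor $\Delta+\varepsilon F_\Theta$ has negative degree on every exceptional curve. Increase its coefficients slightly along $\Theta\cup\Xi$ to obtain a $\mathbb Q$-divisor $\Delta'\ge\Delta$ with the same property. Then $-\Delta'$ is ample.

For suitable $n$, the sheaf $\mathcal O(-n\Delta')$ is globally generated, and its sections lie in $I_n$. Hence $B\subset\operatorname{Supp}(\Delta'-\Delta)$, which lies in the union of the members of $\Theta\cup\Xi$. By (1), each null curve is contained in $B$ or disjoint from it. The same therefore holds for each connected component of their union. This proves (2).

(3) By (1) and (2), $\Sigma$ consists of the exceptional curves that are neither contained in $B$ nor contracted. Since $Z$ is normal and $\varphi$ is proper and birational, $\varphi$ is an isomorphism over the points of codimension one. So $\Sigma$ corresponds bijectively to the one-dimensional components of the closed fiber. Any other component is an isolated point, and this forces $Z=\operatorname{Spec}R$ by Theorem B(4). ∎

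## 7. Proof of Theorem D

Take a general pencil of cubics in $\mathbb P^2_{\mathbb C}$. It has nine distinct base points $p_1,\dots,p_9$. All its members are integral, because the non-integral cubics have codimension two among all cubics.

Let $\mathfrak p_i\subset\mathbb C[x,y,z]$ be the ideal of $p_i$. In $\mathbb C[x,y,z,w]$, put
$$J_n=(\mathfrak p_1)^n\cap\dots\cap(\mathfrak p_8)^n\cap(\mathfrak p_9,w)^n,\qquad I=J_1R.$$
The nine primes are generated by linear forms and are pairwise incomparable. Their powers are the valuation ideals of their order valuations. So $I^{(n)}=J_nR$, and these ideals form a divisorial filtration with all $a_i=1$. Its fiber cone is
$$\mathcal F=\bigoplus_nJ_n/(x,y,z,w)J_n.$$

Let $Y$ be the blowup of $\mathbb P^2$ at the nine points. Write $H$ for the class of a line and $E_i$ for the exceptional curves, and put $E=E_1+\dots+E_8$. Bigrade $J_n$ by the degree $d$ in $x,y,z$ and the degree $j$ in $w$. For $0\le j\le n$,
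$$(J_n)_{d,j}=w^j\,H^0\bigl(Y,\ dH-nE-(n-j)E_9\bigr).\tag{7.1}$$

**Step 1: infinitely many $(-1)$-curves.** The class $\Phi=-K_Y=3H-E-E_9$ is the fiber class of an elliptic fibration with integral fibers. Put $D=8H-3E$. Then
$$D^2=-8,\qquad D\cdot\Phi=D\cdot E_9=\Phi^2=0,\qquad\Phi\cdot E_9=1.$$
For $m\ge1$, define
$$C_m=E_9+mD+4m^2\Phi=(12m^2+8m)H-(4m^2+3m)E-(4m^2-1)E_9.$$
We have
$$C_m\cdot\Phi=1,\qquad C_m\cdot C_l=4(m-l)^2-1.\tag{7.2}$$

Let $\Gamma$ be an integral curve with $\Gamma^2<0$. It is not a fiber, so $\Gamma\cdot\Phi\ge1$. Adjunction then gives $\Gamma^2=-1$ and $\Gamma\cdot\Phi=1$. Adjunction also shows that every section of the fibration has square $-1$.

Riemann–Roch gives $\chi(\mathcal O(C_m))=1$. Also $h^2(\mathcal O(C_m))=0$, because $(K_Y-C_m)\cdot\Phi<0$. So $C_m$ is effective.

Since $C_m\cdot\Phi=1$ and all fibers are integral, $C_m\sim\Gamma+e\Phi$ for a section $\Gamma$ and some $e\ge0$. Comparing squares gives $-1=-1+2e$. So $C_m$ is the class of an integral $(-1)$-curve, which we also call $C_m$. It differs from $E_9$.

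Let $F_m\in\mathbb C[x,y,z]$ be a form spanning $H^0(Y,C_m)$. By (7.1),
$$f_m=F_m\,w^{3m+1}\in J_{n_m},\qquad n_m=4m^2+3m.$$
Let $\xi_m\in\mathcal F$ be the class of $f_mt^{n_m}$.

**Step 2: $\xi_m$ is not nilpotent.** Fix $N\ge1$, and let $(d,j)$ be the bidegree of $f_m^N$. By (7.1),
$$(J_{Nn_m})_{d-1,j}\cong H^0(Y,NC_m-H),\qquad (J_{Nn_m})_{d,j-1}\cong H^0(Y,NC_m-E_9).$$
Both spaces vanish. Indeed, the only member of $|NC_m|$ is $NC_m$, and it contains neither a general line nor $E_9$. So $(x,y,z,w)J_{Nn_m}$ is zero in bidegree $(d,j)$. Hence $\xi_m^N\ne0$.

**Step 3: $\xi_m\xi_l$ is nilpotent if $|m-l|\ge2$.** Put $L=C_m+C_l$. By (7.2), $L$ has positive degree on $C_m$ and on $C_l$. So $L$ is nef, and $L^2=8(m-l)^2-4\ge28$.

Suppose that $L\cdot\Gamma=0$ for an integral curve $\Gamma$. The Hodge index theorem gives $\Gamma^2<0$, so $\Gamma^2=-1$ and $\Gamma\cdot\Phi=1$. Then
$$(L-2\Gamma)\cdot\Phi=0,\qquad(L-2\Gamma)^2=L^2-4>0.$$
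This contradicts the Hodge index theorem, since $\Phi^2=0$ and $\Phi$ is not numerically trivial. So $L$ is ample, by the Nakai–Moishezon criterion.

The sections $x,y,z$ give a surjection $\mathcal O_Y(-H)^3\to\mathcal O_Y$. By Serre vanishing, the map
$$H^0(Y,NL-H)^3\to H^0(Y,NL)$$
is onto for $N\gg0$. By (7.1), this means that $(f_mf_l)^N\in(x,y,z)J_{N(n_m+n_l)}$. So $(\xi_m\xi_l)^N=0$.

**Step 4: conclusion.** By Step 2, for each even $m\geq2$ there is a minimal prime of $\mathcal F$ not containing $\xi_m$. By Step 3, this prime contains $\xi_l$ for every other even $l$. So these minimal primes are pairwise distinct.

The sets $D_+(\xi_m)$, for $m$ even, are infinitely many nonempty, pairwise disjoint open subsets of the closed fiber of $Z$. Hence the topological space of $Z$ is not Noetherian. ∎

**Remark 7.1.** The bound $2$ in Theorem A is sharp even for symbolic powers in a regular ring. Take twelve distinct points $p_i$ on a smooth plane cubic $\{g=0\}$ such that $\mathcal O(4)(-\sum p_i)$ is not torsion on the cubic. Let $Y$ be the blowup of these points, $H$ the class of a line, and $C$ the strict transform of the cubic. Zariski showed that
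$$T=\bigoplus_{d\ge0}H^0(Y,d(H+C))$$
is not finitely generated [La, §2.3.A].

Put $J_n=\bigcap\mathfrak p_i^n\subset\mathbb C[x,y,z]$. The degree $d$ part of $\bigcup_nJ_n/g^n$ is $\bigcup_nH^0(Y,dH+nC)$. Since $(dH+nC)\cdot C=3(d-n)$, the curve $C$ is a fixed component whenever $n>d$. So this space is $0$ for $d<0$, and is $H^0(Y,d(H+C))$ for $d\ge0$. Thus $\bigcup_nJ_n/g^n=T$.

Over $R=\mathbb C[x,y,z]_{(x,y,z)}$, the localization of $T$ at $T_+$ is therefore a local ring of $Z$. It is not Noetherian, because $T_+/T_+^2$ is infinite-dimensional.
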